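# Threshold and order of the transition to cyclic sexual-asexual reproduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a seasonal Penna model of aphids suggested a first-order transition, driven by winter survival, from permanent parthenogenesis to sex in the fall. We analyze an infinite-population version of the model that keeps ages, males, diploid genomes and recombination. We prove that the transition exists and obtain the critical survival probability as a spectral radius. At a small positive rate of switching between reproductive modes, the sign of one explicit coefficient decides between a smooth crossover and a jump with hysteresis. Both occur with the life-history parameters of the simulations. When there is a jump, fluctuating winters can establish the cyclic regime permanently even though the asexual line has the higher long-run growth rate.

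## I. Introduction

A female that reproduces without males can leave more daughters than one that mates, so the persistence of sex needs an explanation. Aphids offer a concrete one, since their frost-resistant eggs are produced sexually. Holocyclic lines mate in the fall and are parthenogenetic for the rest of the year. Anholocyclic lines must survive the winter as active insects, although they may still produce sons.

Sá Martins and Racco [1] simulated this competition with the Penna bit-string model [2,3]. They saw an abrupt change in the fraction of females that mate in the fall. From its sharpness and from long relaxation times they inferred a first-order transition with metastable states. They attributed it to the protection of the eggs and not to genetic diversity. Exact results for the Penna model, such as those of Ref. [4], treat asexual populations without seasons.

The closest theory is that of Rispe and collaborators [5,6]. They related the success of each life cycle to the frequency of mild winters, and included male-producing asexual lines. Gene flow between the two kinds of line has since been observed [7]. Later models address the timing of sex as a form of bet hedging [8,9] and the effects of mate limitation [10]. As far as we know, neither the existence nor the order of the transition has been established for a model with ages and a recombining genome.

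Here we establish both, for arbitrary mutation threshold, dominance and crossover. The starting point is that, with the time scales of Ref. [1], every father is the son of an anholocyclic mother. This reduces the threshold to a crossing of leading eigenvalues, a mechanism familiar from quasispecies theory [11]. Switching between modes ordinarily rounds such a crossing. We show that it also carries holocyclic genes into the pool of fathers, and that this feedback can produce a true discontinuity.

Section II defines the model, Section III contains the results and their proofs, and Section IV compares them with the simulations.

## II. The Model

A year has four seasons of $L$ steps. We number the steps $0,\dots,4L-1$, starting with the fall. In each step individuals first age and face death, and then females of age at least $R$ reproduce.

There are finitely many genotypes. Genotype $g$ can live up to age $D(g)\le D$, with equality for some $g_0$. Inheritance may follow any rule under which every genotype has positive probability among the offspring of any mother or couple. The diploid Penna rules, including meiotic parthenogenesis, qualify as soon as each bit can flip in both directions, however rarely.

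Females are anholocyclic (type A) or holocyclic (type H). A daughter has the type opposite to her mother's with probability $\mu\le1/2$. Outside the fall, each mature female has $b>1$ daughters per step by parthenogenesis. In the fall an A female has $b$ parthenogenetic offspring per step. An H female instead has one offspring with a randomly chosen male of age at least $R$, as in Ref. [3], and none if there is no such male. Half of all fall offspring are male.

The sexual offspring of step $L-1$ are eggs and do not age during the winter. Everyone survives random death with probability $v_t>0$, except that in winter individuals other than eggs survive with probability $w_t>0$. These Verhulst factors may depend on the population in any way. The relative winter survival is

$$s=\prod_{t=L}^{2L-1}\frac{w_t}{v_t}.\tag{2.1}$$

We assume

$$R+2\le L\le 2R\le D\le 2L.\tag{2.2}$$

The values $L=12$ and $R=10$ of Ref. [1] satisfy this for $20\le D\le24$. Our model departs from the simulated one in four ways:

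1) The population is infinite, so numbers are replaced by expected densities.

2) Only the reproductive mode of the fall evolves. In Ref. [1], spring and summer were asexual in both phases.

3) No individual lives beyond age $2L$.

4) Back mutations are possible.

We take a census just before step $0$. The vectors $x$ and $y$ list the A and H females by genotype and age, and are initially positive. We write $|x|$ for the number of mature females in $x$. The order parameter and its odds are

$$\phi=\frac{|y|}{|x|+|y|},\qquad r=\frac{\phi}{1-\phi}.\tag{2.3}$$

We also put $\xi=x/|x|$ and $\eta=y/|y|$. A state is *stationary* if $(\xi,\eta,r)$ repeats every year.

## III. Analytical results

Call a nonzero matrix *mixing* if each column is either zero or strictly positive. By the Perron–Frobenius theorem, its spectral radius $\rho$ is a simple, strictly dominant eigenvalue. The right eigenvector is positive, and the left one is positive on the nonzero columns.

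Throughout, $s$ ranges over a fixed compact interval of $(0,\infty)$, as large as we please. The letters $c$ and $K$ denote positive constants independent of $\mu$ and of the orbit.

We first derive the annual dynamics.

**Lemma 1.** *Up to a common positive factor, one year maps $(x,y)$ to*

$$x'=A_\mu x+\mu P_\mu y,\qquad y'=\mu Q_\mu x+H_\mu y.\tag{3.1}$$

*The four matrices are analytic functions of $\mu$, $s$ and $\xi$ alone. They are mixing, their zero columns are fixed, and their other entries lie between $c$ and $K$. Moreover,*

$$A_0=sA,\qquad H_0=sB(\xi)+E(\xi),$$

*where $A$ is constant, $B$ is mixing, and $E\ge0$ has a positive diagonal entry.*

*Proof.* An egg behaves as if born in step $2L-1$. Since $D\le2L$, no male from the previous year is alive in the fall. There are therefore no sexual births before step $R$.

A father in step $t\le L-1$ was born no later than step $t-R\le R-1$. He is thus a parthenogenetic son, and his mother was an A female present at the census. The Verhulst factors are common to all these males, so the distribution of paternal genotypes depends only on $\xi$. Its entries are ratios of linear forms with positive denominators.

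Now sum over maternal lines of descent and divide by $\prod_t v_t$. A line acquires the factor $1$ if it overwinters as an egg, and $s$ otherwise. A line that changes type acquires at least one factor $\mu$. This gives (3.1) and the forms of $A_0$ and $H_0$.

A female that never reproduces again gives a zero column. Any other female first reproduces in a step $t_0\le R\le L-2$, and can then have a daughter of genotype $g_0$ that is not an egg. Every integer at least $R$ is a sum of integers in $[R,D]$. The daughter's line can therefore produce any genotype and type in any step from $2R$ onward. All females at the next census were born in steps at least $4L-1-D\ge2R$, so the column is positive. The bounds are uniform because there are finitely many lines and the inheritance probabilities are bounded below.

Finally, an H female of genotype $g_0$ and age $0$ can lay an egg whose line produces the same class at the next census. ∎

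Put $p=\mu r$ and $q=\mu/r$, so that $pq=\mu^2$. Equation (3.1) becomes

$$\xi'\propto A_\mu\xi+pP_\mu\eta,\qquad \eta'\propto H_\mu\eta+qQ_\mu\xi,\qquad G\equiv\ln\frac{r'}{r}=\ln\frac{|H_\mu\eta+qQ_\mu\xi|}{|A_\mu\xi+pP_\mu\eta|}.\tag{3.2}$$

After one year, $\xi$ and $\eta$ lie in a fixed compact set $\mathcal K$ of positive vectors. There $e^G$ is within constant factors of $(1+q)/(1+p)$. After a second year, therefore, $p,q\le K$ and $|G|\le\Lambda$ for a constant $\Lambda$. We count years $n=0,1,\dots$ from that point.

We next locate the transition. Let $a=\rho(A)$, with right eigenvector $\xi_*$ normalized by $|\xi_*|=1$. Write $B_*=B(\xi_*)$, $E_*=E(\xi_*)$ and

$$\Delta(s)=\ln\frac{\rho(B_*+E_*/s)}{a}.$$

Since $E_*$ has a positive diagonal entry, $\Delta$ is strictly decreasing and diverges as $s\to0$. We assume $\rho(B_*)<a$, meaning that sex does not pay without eggs. Otherwise $\Delta>0$ always, and Theorem 1(a) below holds for every $s_1$.

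Under this assumption $\Delta$ has a unique zero $s_c$. Let $\eta_*$ be the normalized Perron vector of $H_*=s_cB_*+E_*$. Its eigenvalue equation reads $(a-B_*)^{-1}E_*\eta_*=s_c\eta_*$. A positive eigenvector of a nonnegative matrix belongs to its spectral radius, so

$$s_c=\rho\big((a-B_*)^{-1}E_*\big).\tag{3.3}$$

We measure the distance from this point by $\sigma=\ln(s/s_c)$.

**Lemma 2.** *For each $\zeta>0$ there are $m$ and $\epsilon>0$ with the following property. If $n\ge m$ and $\mu,p_n\le\epsilon$, then $\|\xi_n-\xi_*\|\le\zeta$. If also $q_n\le\epsilon$ and all $|\sigma_j|\le\epsilon$, then $\|\eta_n-\eta_*\|\le\zeta$.*

*Proof.* Set $p=\mu=0$ in (3.2). Then $\xi$ converges to $\xi_*$, uniformly on $\mathcal K$. If also $q=\sigma=0$, then $\eta$ is multiplied by matrices converging to $H_*$. A fixed power of $H_*$ brings every direction in $\mathcal K$ as close to $\eta_*$ as we wish, so $\eta$ also converges uniformly.

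Choose $m$ so that both errors are below $\zeta/2$ after $m$ years. If $p_n\le\epsilon$, then $p_j\le\epsilon e^{m\Lambda}$ during the preceding $m$ years, and likewise for $q$. Uniform continuity of the $m$-year map completes the proof. ∎

**Theorem 1.** *Fix $s_1\ne s_c$. There is $K$ such that, for all small $\mu>0$ and any sequence of winters:*

*(a) If $s_n\le s_1<s_c$ for all $n$, every orbit has $\limsup(1-\phi_n)\le K\mu$.*

*(b) If $s_n\ge s_1>s_c$ for all $n$, every orbit with $1-\phi_0\ge K\mu$ has $\limsup\phi_n\le K\mu$.*

For constant winters and any fixed initial state, the long-time order parameter thus tends to a unit step at $s_c$ as $\mu\to0$.

*Proof.* Let $\ell$ be the left Perron vector of $B_*+E_*/s_1$. Put $Y_n=\ell y_n/|x_n|$, so that $cr_n\le Y_n\le Kr_n$.

Given $\zeta>0$, Lemma 2 provides $m$ and $\epsilon$ such that the following holds when $n\ge m$ and $\mu,p_n\le\epsilon$. The ratio $|x'|/|x|$ in (3.1) is within a factor $e^{\zeta/2}$ of $s_na$, and $H_\mu$ is entrywise within that factor of $s_nB_*+E_*$. Hence

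$$Y_{n+1}\ge e^{\Delta(s_1)-\zeta}Y_n+c\mu\quad\text{if }s_n\le s_1,\tag{3.4}$$

$$Y_{n+1}\le e^{\Delta(s_1)+\zeta}Y_n+K\mu\quad\text{if }s_n\ge s_1,\tag{3.5}$$

where $c$ and $K$ do not depend on $\zeta\le1$ or $s_1$. If instead $p_n>\epsilon$, the bound on $G$ gives $Y_{n+1}\ge c\epsilon/\mu$.

For (a), take $\zeta<\Delta(s_1)$. Then $Y_n$ grows geometrically until it reaches $c\epsilon/\mu$, and never again falls below that value.

For (b), take $\zeta<-\Delta(s_1)$. With $K$ large, the hypothesis makes $p_m\le p_0e^{m\Lambda}$ as small as we wish. Induction in (3.5) then keeps $p_n\le\epsilon$ and gives $\limsup Y_n=O(\mu)$. ∎

We will need one more consequence of (3.4). Suppose all $|\sigma_n|\le\sigma_0$ and take $s_1=s_ce^{\sigma_0}$, for which $\Delta(s_1)\ge-\sigma_0$. For small $\mu$ the recursion gives $\liminf Y_n\ge c\mu/(\sigma_0+\zeta)$, or

$$\limsup q_n\le K(\sigma_0+\zeta).\tag{3.6}$$

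We turn to the order of the transition at positive $\mu$. Put $\lambda=s_ca$. Let $\ell_A$ and $\ell_H$ be the left Perron vectors of $A$ and $H_*$, with $\ell_A\xi_*=\ell_H\eta_*=1$. For a vector $h$ define

$$Sh=\frac1\lambda\sum_{n\ge0}\Big(\frac Aa\Big)^n\big[h-(\ell_Ah)\xi_*\big],\qquad \Omega(h)=\frac{\ell_Ah-\ell_H\,\partial H[Sh]\,\eta_*}{\lambda}.$$

Here $\partial H[h]$ is the derivative of $H_0(x/|x|)$ in the direction $h$. With all matrices evaluated at $\mu=0$, $s=s_c$ and $x=\xi_*$, set

$$\theta=\frac{\ell_HE_*\eta_*}{\lambda},\qquad \alpha=\frac{\ell_HQ_0\xi_*}{\lambda},\qquad \gamma=\Omega(P_0\eta_*),\tag{3.7}$$

and $\delta=\lambda^{-1}\ell_H(\partial_\mu H_\mu)\eta_*-\Omega\big((\partial_\mu A_\mu)\xi_*\big)$.

Both $\theta$ and $\alpha$ are positive. The coefficient $\gamma$ compares two effects of a switch from H to A. The new female adds to the A line, but her male descendants also sire the offspring of H females.

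**Theorem 2.** *Suppose $\gamma\ne0$. There are $\epsilon,\sigma_0,\mu_0>0$ such that, for constant $|\sigma|\le\sigma_0$ and $0<\mu\le\mu_0$, the stationary states with $r\le\epsilon/\mu$ satisfy*

$$\theta\sigma=\mu\Big(\frac\alpha r+\delta-\gamma r\Big)+O\big(\mu^2(r+1/r)^2\big).\tag{3.8}$$

*(a) If $\gamma>0$, there is exactly one such state. It is stable, and $r$ decreases smoothly with $\sigma$.*

*(b) If $\gamma<0$, there are two for $\sigma>\sigma_f$ and none for $\sigma<\sigma_f$, where*

$$\theta\sigma_f=\mu\big(\delta+2\sqrt{\alpha|\gamma|}\big)+O(\mu^2).\tag{3.9}$$

*The state with smaller $r$ is stable and the other is unstable. They merge at $r_f=\sqrt{\alpha/|\gamma|}+O(\mu)$.*

The restriction on $r$ omits only states with $1-\phi<\mu/\epsilon$.

*Proof.* Write $\omega=(\xi,\eta)$ and treat $u=(p,q,\mu,\sigma)$ as four independent variables. Then (3.2) is an analytic map

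$$\omega'=F(\omega,u),\qquad u'=(pe^G,qe^{-G},\mu,\sigma),$$

with a fixed point $(\omega_*,0)$ at which $G=0$. The derivative $\partial_\omega F$ there is block triangular. Its eigenvalues are the subdominant eigenvalues of $A/a$ and $H_*/\lambda$. In a suitable norm, $F(\cdot,u)$ is therefore a uniform contraction on a ball $\mathcal N$ about $\omega_*$ for small $u$. The other four eigenvalues of the map equal $1$.

We use the center manifold theorem [12]. If a smooth map has a fixed point with no eigenvalue outside the unit circle, it has a locally invariant $C^2$ manifold tangent to the spectral subspace of the eigenvalues on the circle. Here the manifold is a graph $\omega=W(u)$.

Choose $\epsilon$ so that Lemma 2 puts $\omega_n$ in $\mathcal N$ whenever $n\ge m$ and $p_n,q_n\le\epsilon$. Let $d_n=\|\omega_n-W(u_n)\|$ and $\Psi(u)=G(W(u),u)$. Invariance gives $F(W(u_n),u_n)=W(\bar u)$, where

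$$\|\bar u-u_{n+1}\|\le K\epsilon d_n+|\sigma_{n+1}-\sigma_n|.$$

After reducing $\epsilon$, we obtain a constant $\kappa<1$ with

$$d_{n+1}\le\kappa d_n+K|\sigma_{n+1}-\sigma_n|,\qquad |G_n-\Psi(u_n)|\le Kd_n.\tag{3.10}$$

By (3.6), for small $\sigma_0$ and $\mu_0$ every orbit eventually has $q_n\le\epsilon$. By (3.10), stationary states with $p\le\epsilon$ then lie on the manifold. They correspond exactly to the zeros of

$$\psi(X)=\Psi(\mu e^X,\mu e^{-X},\mu,\sigma),\qquad X=\ln r,\quad |X|\le\ln(\epsilon/\mu).$$

Their transverse directions contract, and their remaining multiplier is $1+\psi'(X)$, with $\psi'=O(\epsilon)$.

On the manifold $u'=u+O(\|u\|^2)$. To first order we may therefore compute $W$ from

$$A_\mu\xi+pP_\mu\eta=\lambda_A\xi,\qquad H_\mu\eta+qQ_\mu\xi=\lambda_H\eta,$$

with $\Psi=\ln(\lambda_H/\lambda_A)$. A small term $h$ added to the left side of the first equation changes $\lambda_A$ by $\ell_Ah$. It changes $\xi$ by $Sh$, up to a multiple of $\xi_*$ that does not affect $H_0$. Its total contribution to $\Psi$ is thus $-\Omega(h)$. A term $h$ added to the second equation contributes $\ell_Hh/\lambda$. Since also $d\Delta/d\sigma=-\theta$ at $s_c$,

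$$\Psi(u)=-\gamma p+\alpha q+\delta\mu-\theta\sigma+O(\|u\|^2).\tag{3.11}$$

We have $\mu\le(p+q)/2$, so $|\sigma|=O(p+q)$ at a zero. This proves (3.8). Furthermore,

$$\psi'=p\Psi_p-q\Psi_q,\qquad \psi''=p\Psi_p+q\Psi_q+O\big((p+q)^2\big).$$

Take $\epsilon$ small, and then $\sigma_0$ and $\mu_0$ small compared with $\epsilon$. Then $\psi>0$ at the end $q=\epsilon$, and $\psi$ has the sign of $-\gamma$ at the end $p=\epsilon$. Also $\Psi_\sigma<0$ throughout.

If $\gamma>0$, then $\psi'<0$, which proves (a).

If $\gamma<0$, then $\psi$ is strictly convex. Its minimum lies at $r^2=\Psi_q/\Psi_p=\alpha/|\gamma|+O(\mu+|\sigma|)$. The minimum value decreases strictly with $\sigma$ and equals

$$\mu\big(\delta+2\sqrt{\alpha|\gamma|}\big)-\theta\sigma+O\big((\mu+|\sigma|)^2\big).$$

This proves (b). ∎

Now let $\mu\to0$ with $z=\theta\sigma/\mu-\delta$ fixed. On the stable branch, the odds and the relaxation time $\tau=-1/\ln(1+\psi')$, in years, obey

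$$r\to\frac{2\alpha}{z+\sqrt{z^2+4\alpha\gamma}},\qquad \mu\tau\to\frac1{\sqrt{z^2+4\alpha\gamma}}.\tag{3.12}$$

These scaling forms hold for every genome with $\gamma\neq0$. For $\gamma<0$ the branch ends, and we must determine where the population goes.

**Theorem 3.** *Suppose $\gamma<0$. The constants above can be chosen, together with $\epsilon'>0$, so that:*

*(a) For any winters with $|\sigma_n|\le\sigma_0$, an orbit with $r_n>\epsilon/\mu$ at some $n\ge m$ has $1-\phi_j\le\mu/\epsilon'$ for all $j\ge n$.*

*(b) Suppose the $\sigma_n\in[-\sigma_0,\sigma_0]$ are independent and identically distributed, with $\Pr(\sigma_n<\sigma_f)>0$. Then every orbit is trapped in this way with probability one. This includes constant $\sigma<\sigma_f$.*

*Proof.* (a) Suppose $p$ drops from above $\epsilon$ to a value at most $\epsilon$ in year $n_0$. Then $p_{n_0}\ge\epsilon e^{-\Lambda}$. As long as $\epsilon'\le p_n\le\epsilon$, and provided $\mu_0^2\le\epsilon\epsilon'$, Eq. (3.10) gives $d_n\le K\kappa^{n-n_0}+K\sigma_0$. Since $\Psi_p\ge|\gamma|/2$ and $\Psi_q>0$,

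$$G_n\ge\tfrac12|\gamma|\epsilon'-K(\sigma_0+\mu)-K_1\kappa^{n-n_0}.$$

The constants $K$ and $K_1$ do not depend on $\epsilon'$ or $\sigma_0$. Set $\epsilon'=\epsilon\exp[-\Lambda-K_1/(1-\kappa)]$. Then reduce $\sigma_0$ and $\mu_0$ until the first two terms have a positive sum. The total further decrease of $\ln p$ is less than $K_1/(1-\kappa)$, so $p$ cannot fall below $\epsilon'$. Finally, $1-\phi\le\mu/p$.

(b) Choose $\sigma_1<\sigma_f$ in the support of the distribution. At $\sigma_1$ the function $\psi$ has a positive minimum $\psi_1$. Consider a run of winters sufficiently close to $\sigma_1$, starting in a year $n_0\ge m$ after which $q_n\le\epsilon$. While $p_n\le\epsilon$, Eq. (3.10) gives $G_n\ge\psi_1/2-K\kappa^{n-n_0}$. Meanwhile $\ln r$ is confined to an interval of length $2\ln(\epsilon/\mu)$. A sufficiently long run therefore forces $p>\epsilon$, and such runs almost surely occur infinitely often. ∎

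For $\gamma<0$ the transition is thus first order at positive $\mu$. As $\sigma$ is lowered through $\sigma_f$, the order parameter jumps from $r_f/(1+r_f)$ to $1-O(\mu)$. It stays there when $\sigma$ is raised again, at least up to $\sigma_0$. The hysteresis interval does not shrink as $\mu\to0$.

Theorem 3 also shows that the usual comparison of geometric mean growth rates [13] can predict the wrong winner. Let $\sigma_n=-\sigma_0$ with probability $\nu>0$, and $\sigma_n=\sigma_0$ otherwise. Put $s_1=s_ce^{\sigma_0}$. In a harsh year, $B_*+E_*/s\le e^{2\sigma_0}(B_*+E_*/s_1)$. At $\mu=0$ we have $\xi_n\to\xi_*$, so the argument for (3.5) gives, almost surely,

$$\limsup \frac1n\ln r_n\le\Delta(s_1)+2\sigma_0\nu.$$

This is negative for small $\nu$, and the H line is lost exponentially fast. Yet for every sufficiently small $\mu>0$, the same winters eventually make the population holocyclic for good.

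It remains to show that both signs of $\gamma$ occur.

**Theorem 4.** *Let $L=12$, $R=10$, $b=10$ and $20\le D\le23$.*

*(a) If there is only one genotype, then $\gamma>0$. For every $\mu>0$ and constant $s$, a single stationary state attracts all orbits, and it is analytic in $s$.*

*(b) Take a Penna genome in which $T=3$ effective mutations are lethal. Let one locus acting before age $R$ be fixed in the mutant state. Let two other such loci be dominant, with mutation probabilities per strand $U$ forward and $\beta U$ backward. Keep all remaining loci free of mutations. Then, for every $\beta>0$, $U\gamma$ tends to a negative limit as $U\to0$.*

*In (a), and in (b) for small $U$, we have $\rho(B_*)<a$ and $0<s_c<b^{-2}=0.01$.*

*Proof.* (a) The paternal genotype is fixed, so $\partial H=0$ and $\gamma=\ell_AP_0\eta_*/\lambda>0$. The map (3.1) is linear and mixing, which gives convergence and analyticity.

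To bound $s_c$, set $s=1$ and $\mu=0$. Let $V_t$ be the $\ell_A$-weighted contribution to the next census of an active female born in step $t\ge R$. It does not depend on her type, since she matures after the fall. An egg contributes $V_{2L-1}$, and $V_{L-1}\ge bV_{2L-1}$ because $R\le L\le D$.

If eggs receive the extra weight $b^2$, an H mother in step $L-1$ obtains $b^2V_{2L-1}/2$. This is at most the $bV_{L-1}/2$ obtained by an A mother. She does no better in any other step, and strictly worse in step $R$. Hence $\ell_A(B_*+b^2E_*)\le a\ell_A$, strictly in some component. Multiplication by the positive Perron vector gives $\Delta(b^{-2})<0$, which proves both bounds.

(b) Call a strand *clean* if it has neither variable mutation, and *marked* if it has exactly one. An individual is viable, and can live to age $D$, unless both mutations occur in its genome. By symmetry we may restrict to vectors in which the two marked strands are equally frequent.

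Consider first the A line. Meiotic parthenogenesis duplicates one gamete, so at $U=0$ it produces only viable homozygotes. The leading eigenvalue $a^\circ$ of $A$ is then semisimple and double. Its eigenvectors are the clean and marked homozygotes, each with the age profile $\xi^\circ$ of case (a). The first-order perturbation on this eigenspace is

$$a^\circ\bar nU\begin{pmatrix}-2&\beta\\2&-2-\beta\end{pmatrix},\tag{3.13}$$

where $\bar n>0$ is the mean number of births per year along a line. Indeed, a clean homozygote yields a heterozygote with probability $4U$, and half of the latter's gametes are marked. A marked homozygote yields a viable heterozygote with probability $2\beta U$, and a lethal genotype with probability $2U$. This is the neutral-network reduction of Ref. [14].

The matrix (3.13) has distinct real eigenvalues and a leading eigenvector $\mathbf f=(f,1-f)$ with $0<f<1$. When a semisimple eigenvalue splits into distinct ones at first order, these and their spectral projections are analytic in the perturbation [15]. Thus $\xi_*\to\mathbf f\otimes\xi^\circ$, the vector $\ell_A$ stays bounded, and $US$ tends to a positive multiple of the projection on the second eigenvector.

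Consider next the H line, at $U=0$ and $x=\mathbf f\otimes\xi^\circ$. A paternal gamete is clean with probability $f$. The probabilities that a sexual daughter is viable and transmits a clean or marked strand form the matrix

$$Z=\frac12\begin{pmatrix}1+f&f\\1-f&1\end{pmatrix},$$

whose columns refer to clean and marked mothers. Its leading eigenvalue is $\chi=(1+j)/2\le1$, where $j>f$ solves $j(j-f)=f(1-f)$. Write the eigenvector as $\tilde{\mathbf f}=(\tilde f,1-\tilde f)$. Then

$$\frac{\tilde f}{1-\tilde f}=\frac j{1-f}>\frac f{1-f},\qquad \frac{dj}{df}=\frac{j+1-2f}{2j-f}>0.\tag{3.14}$$

Since $D<2L$, every female at a census was born by parthenogenesis and is a viable homozygote. Each line contains at most one sexual birth per year. On these homozygotes, therefore,

$$H_0=I\otimes H^{(0)}+Z\otimes H^{(1)},$$

where the age matrices count lines with zero and one sexual birth. The matrix $P_0$ has the same form.

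This $H_0$ is mixing, and its leading eigenvalue $\rho(H^{(0)}+\chi H^{(1)})$ has positive derivative in $\chi$. The value $\chi=1$ gives case (a), so the bounds on $\rho(B_*)$ and $s_c$ hold here too. Simplicity of the eigenvalue and strict monotonicity of $\Delta$ make $s_c$, $\eta_*$ and $\ell_H$ continuous at $U=0$. In the limit, both $\eta_*$ and $P_0\eta_*$ are products of $\tilde{\mathbf f}$ with positive age profiles.

It follows that

$$US\,P_0\eta_*\to c\,(\tilde{\mathbf f}-c'\mathbf f)\otimes\xi^\circ$$

for some $c>0$ and real $c'$. Moving $x$ in this direction raises the paternal clean frequency at the rate $c(\tilde f-f)>0$. By (3.14), this raises the leading eigenvalue of $H_0$. Hence $U\ell_H\,\partial H[SP_0\eta_*]\,\eta_*$ has a positive limit, while $U\ell_AP_0\eta_*\to0$. Equation (3.7) gives the claim. ∎

The mechanism in (b) is a hybrid incompatibility of the Dobzhansky–Muller kind [16], supplied by the Penna threshold itself. Sex exposes lethal combinations and enriches the H line in clean strands. Switching returns these strands to the fathers, so the H line does better as it becomes more common.

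## IV. Conclusions

For the model of Section II, the holocyclic transition exists for every admissible genome in which sex does not pay without eggs, and it lies at the value (3.3). The Verhulst factors affect the composition of the population only through $s$. Near the transition, annually periodic states therefore obey the same equation (3.8), whatever compression of the carrying capacity produced them. This supports the finding of Ref. [1] that winter survival is the relevant control variable.

A sharp change and slow relaxation do not establish metastability. By (3.12), a smooth crossover also has width of order $\mu$ and relaxation time of order $1/\mu$. At prescribed winter survival, a true discontinuity is impossible without genetic variation, and two variable loci suffice to produce one. The eggs are responsible for the transition, but the genome decides its order.

The results are subject to the four departures listed in Section II. We have not estimated $\mu_0$, evaluated $\gamma$ for the full bit strings of Ref. [1], or derived the critical population $0.0049$ reported there. Theorems 1 and 3(a) allow $s$ to respond to density, but the stability statements of Theorem 2 treat it as given.
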